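\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bC{\mathbb{C}}
\newcommand\cU{\mathcal{U}}
\newcommand\cO{\mathcal{O}}
\newcommand\tq{\tau_{\rm q}}
\newcommand\Prob{{\rm Prob}}
\newcommand\av[1]{\langle #1\rangle}

\title{CAUSALITY AND THE FORMATION OF DEFECTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

When a symmetry is broken in a finite time, distant regions have no means of agreeing on a ground state, and defects may be caught between them. This mechanism \cite{Kib76,Zur85} underlies most estimates of defect numbers, both in cosmology and in the laboratory. In the form reviewed by Kibble \cite{Kib02} it has three ingredients. The homotopy groups of the vacuum manifold $M$ say which defects can exist. The {\em geodesic rule}, that the order parameter takes the shortest path between neighbouring domains, gives the chance that one is caught: $1/4$ for a $U(1)$ string between three domains. Finally, the domain size $\xi$ gives a string length per unit volume $L\sim1/\xi^2$. For a mean-field quench of duration $\tq$ this is $L\propto\tq^{-1/2}$.

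These are estimates, not theorems. The geodesic rule can fail \cite{CopS96,Fer98,Jin26}, and a recent argument in its favour assumes quasi-static evolution \cite{Kal26}. Simulations and modified lattice rules suggest that it undercounts defects \cite{Sri92,PogV98}. Whether causality by itself implies a minimum density has been disputed \cite{Ein80,Wei83,Eve85}. Kibble and Weinberg \cite{KibW91} showed in particular models that the answer depends on the representations to which the fields belong, but I know of no general criterion.

In this paper I shall derive lower bounds from causality and symmetry alone, for classical fields with arbitrary dynamics. After setting out the hypotheses, I show that the geodesic values for walls, Abelian strings and $O(3)$ monopoles, and for the variance of the winding number round a ring, are exact minima. I then turn to the main result, a necessary and sufficient condition for causality to force defects, valid for every compact symmetry group in every dimension. If it holds, the trapping probability exceeds a universal constant, which for strings and a connected group is $1/4$. If it fails, there is a causal, symmetric field with no defects at all. The condition is not that the homotopy group be non-trivial: it fails, for example, for nematic disclinations. In the last section I deduce bounds on densities. These include a proof of the $\tq^{-1/2}$ law, as a lower bound and up to a logarithm, for the nonlinear stochastic Ginzburg--Landau equation on a lattice.

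\section{Causal fields}

\subsection{Sources and horizons}

Let a compact Lie group $G$ act orthogonally on a finite-dimensional space $V$, in which the order parameter takes its values, and let $M=G/H$ be an orbit. Fix an invariant open set $\cU\supset M$ with a continuous retraction $r:\cU\to M$ that commutes with $G$. When $M$ is a sphere we take $\cU=V\setminus\{0\}$ and $r(v)\propto v/|v|$. The {\em core} is the region of space where the field lies outside $\cU$.

The randomness comes from {\em sources} $\omega_y$, attached to a countable set of points $y\in\bR^d$. A source may contain all the initial data and all the thermal noise belonging to a small region. The sources are independent. Each takes values in a standard Borel space on which $G$ acts measurably, preserving its distribution. Note that $G$ is the group acting on the sources, and that this action is part of the physical data.

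A {\em causal field with horizon $R$} is a continuous field $\phi[\omega]:\bR^d\to V$, depending measurably on $\omega$, such that
\be
\phi[g\omega]=g\,\phi[\omega]\qquad(g\in G),
\label{sym}
\ee
and such that $\phi[\omega](x)$ depends only on the sources within a distance $R$ of $x$. Nothing is assumed about energy, equilibrium or the order of the transition. An example is the continuous solution of a well-posed, $G$-invariant relativistic field equation, whose initial data are built locally from such sources. There $R$ is the initial range plus the particle horizon.

\subsection{Causal cells}

Let $\Delta^n$ be the $n$-simplex, with vertices $0,\dots,n$ and $n\ge1$. A {\em causal $n$-cell} is a random continuous map
\be
\Phi[\omega_0,\dots,\omega_n]:\partial\Delta^n\to V,
\ee
depending on $n+1$ independent sources and obeying (\ref{sym}), such that {\em on the face opposite vertex $i$ it does not depend on $\omega_i$}.

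The cell {\em traps a defect} unless $\Phi$ takes its values in $\cU$ and $r\circ\Phi$ extends to a continuous map $\Delta^n\to M$. I write $p$ for the probability of trapping. If $\Phi$ is the boundary value of a field, trapping implies that the core meets the simplex. Small pairs and loops lying wholly inside it are not counted.

Three bubbles form a causal 2-cell if the junction of each pair is unaffected by the third. The junctions may be as violent or as noisy as we please. The condition fails when phase information crosses a bubble before the triangle closes, which is how slow transitions suppress strings \cite{Bor95}.

More generally, {\em a causal field defines a causal cell on every flat simplex whose inradius exceeds $R$}. To see this, project a source point onto the plane of the simplex. Its signed distances from the planes of the faces, averaged with the face areas as weights, equal the inradius. So the source is farther than $R$ from some face, and we include it in the variable $\omega_i$ of the opposite vertex.

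\section{The geodesic rule}

\subsection{Reflection symmetry}

The simplest case is $V=\bR^n$, $M=S^{n-1}$, with an element $\iota\in G$ of order two that acts on $V$ as $-1$. {\em Every causal $n$-cell then has}
\be
p\ge2^{-n}.
\label{BU}
\ee

Fix $\omega$, and consider the $2^{n+1}$ configurations obtained by applying $\iota$ to a subset of the $\omega_i$. Assign them to the $2^{n+1}$ facets of the sphere $\sum_{i=0}^n|x_i|=1$, according to the signs of the $x_i$. By the face condition the maps $\Phi$ agree where facets meet, and by (\ref{sym}) they change sign under $x\mapsto-x$. If no facet trapped a defect, we could fill in one of each opposite pair, extend by oddness, and obtain an odd map $S^n\to S^{n-1}$. The Borsuk--Ulam theorem forbids this. So at least one facet traps a defect, and with it the opposite one. All the configurations have the same distribution, so averaging over $\omega$ gives $2^{n+1}p\ge2$.

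Linear interpolation between independent uniform unit vectors gives $p=2^{-n}$ exactly \cite{Wen62}. Thus the familiar values $1/2$, $1/4$ and $1/8$ for walls, $U(1)$ strings and $O(3)$ monopoles cannot be lowered by any rule.

\subsection{Abelian vortices}

Next let $G=U(1)$ and $V=\bC$. Consider a ring of $N\ge3$ arcs, on which the field almost surely does not vanish. Suppose that on arc $j$ it depends only on $\omega_j$ and $\omega_{j+1}$, with indices modulo $N$. This holds for a causal field on a circle cut into $N\ge4$ equal arcs with chords longer than $2R$, since a source can then influence at most two arcs, which must be adjacent.

{\em The winding number $W$ satisfies, for every integer $k$,}
\be
{\rm Var}\,W\ge\frac N{12},\qquad
\Prob(W=k)\le b_N\equiv\frac1\pi\int_{-\infty}^\infty\Big(\frac{\sin x}{x}\Big)^Ndx .
\label{ring}
\ee
{\em The geodesic rule gives equality in both, with $k=0$.} Here $b_3=3/4$, $b_4=2/3$, and $b_N\sim\sqrt{6/\pi N}$ for large $N$.

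The distribution is unchanged if each $\omega_j$ is rotated through an independent uniform angle $2\pi\theta_j$. It is therefore enough to fix $\omega$ and let only the $\theta_j$ be random. By (\ref{sym}), the phase change along arc $j$, in units of $2\pi$, is a function of $u_j=\theta_{j+1}-\theta_j$ modulo 1. The field at a vertex depends on only one source, so this function satisfies
\be
Y_j(u_j)\equiv u_j+c_j\pmod1
\ee
for some constant $c_j$. Its range $A_j\subset\bR$ thus contains exactly one representative of each class modulo 1. It has measure one, and its indicator $1_{A_j}$ is the probability density of $Y_j$.

Any $N-1$ of the $u_j$ are independent, so the variance of $W=\sum Y_j$ is the sum of the variances. A density bounded by one has variance at least $1/12$, which proves the first inequality. (If some $Y_j$ has infinite variance, so has $W$. For given $u_j$, all the other $|Y_i|$ are below a fixed large constant with probability at least $1/2$.)

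For the second, note that $k-\sum_{j<N}Y_j$ is congruent to $Y_N$. It therefore equals $Y_N$ precisely when it lies in $A_N$, and
\be
\Prob(W=k)=\int 1_{A_N}\Big(k-\sum_{j<N}y_j\Big)\prod_{j<N}1_{A_j}(y_j)\,dy_j .
\ee
The Brascamp--Lieb--Luttinger inequality \cite{BLL74} states that an integral of a product of non-negative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. Here that replaces each $A_j$ by $[-\frac12,\frac12]$ and $k$ by 0. The result is the geodesic rule, and the integral is the density at zero of a sum of $N$ uniform variables, namely $b_N$.

\subsection{Strings in general}
\label{strings}

The value $1/4$ is not peculiar to $U(1)$. {\em Let $G$ be connected, and suppose that some closed loop in $G$, acting on a point of $M$, traces out a non-contractible loop. Then every causal 2-cell has}
\be
p\ge\tfrac14 .
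\label{quarter}
\ee
The group $\pi_1(M)$ need not be Abelian.

Every loop in $G$ can be deformed into a maximal torus, so we may take ours to be a homomorphism $a:\bR/\bZ\to G$. Lift the flow $a(\theta)$ to a flow $\tilde a(\theta)$ on the universal cover $\tilde M$. It commutes with the deck transformations, which form the group $\Gamma=\pi_1(M)$. Hence $z=\tilde a(1)$ is a central element of $\Gamma$, and by hypothesis $z\ne1$.

As before, fix $\omega$ and replace $\omega_i$ by $a(\theta_i)\omega_i$, with independent uniform $\theta_i$. If the value at a vertex lies outside $\cU$, it does so for all $\theta$ and there is nothing to prove. Otherwise $r\circ\Phi$ takes the value $a(\theta_i)m_i$ at vertex $i$, and we choose a lift $\tilde m_i$ of $m_i$. Lift the path along the edge $ij$, starting from $\tilde a(\theta_i)\tilde m_i$. It ends at $f_{ij}\,\tilde a(\theta_j)\tilde m_j$ for a unique $f_{ij}\in\Gamma$. By (\ref{sym}) and the face condition, $f_{ij}$ depends only on $\theta_j-\theta_i$. Adding 1 to $\theta_j$ does not change the path, so
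\be
f_{ij}(u+1)=z^{-1}f_{ij}(u).
\label{quasi}
\ee
For those $u$ at which the edge leaves $\cU$, define $f_{ij}$ in any measurable way consistent with (\ref{quasi}). Such configurations trap a defect in any case.

Put $f=f_{01}$, $g=f_{12}$ and $h(w)=f_{20}(-w)^{-1}$. Then $h$ also obeys (\ref{quasi}). With $u=\theta_1-\theta_0$ and $v=\theta_2-\theta_1$, the cell traps a defect whenever the equation
\be
f(u)\,g(v)=h(u+v)
\label{hom}
\ee
fails. Since $z$ is central, this condition is periodic in $u$ and $v$, which are independent and uniform modulo 1. Let $q$ be the probability of failure.

We now compare two trials, as in the linearity test of Blum, Luby and Rubinfeld \cite{BLR93}. The probability that $f(u+s)=f(u)$ is continuous in $s$, because translation is continuous in measure. It is 1 at $s=0$ and, by (\ref{quasi}), 0 at $s=1$. Choose $s$ so that it is $1/2$. With probability at least $1-2q$, equation (\ref{hom}) holds both at $(u,v)$ and at $(u+s,v)$, and then
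\be
f(u+s)f(u)^{-1}=h(w+s)h(w)^{-1},\qquad w=u+v.
\label{two}
\ee
The two sides are periodic functions of $u$ and of $w$ respectively, and so are independent. The left side equals 1 with probability exactly $1/2$. Hence, with probability $1/2$, one side equals 1 and the other does not. It follows that $1-2q\le1/2$, which proves (\ref{quarter}).

The same proof applies after mapping $\Gamma$ to any quotient in which $z$ remains non-trivial. Different species of string can thus be bounded separately.

\section{Forced defects}

\subsection{Generic case}

Both (\ref{BU}) and (\ref{quarter}) needed more than a non-trivial homotopy group. To say what is needed in general, let us call the breaking $G\to H$ {\em obstructed in dimension $n$} if there is a principal $G$-bundle $P$, over a finite simplicial complex $K$ of dimension at most $n$, that admits no continuous $G$-equivariant map $P\to M$. Equivalently, its structure group cannot be reduced to $H$. In physical language, there is an $n$-dimensional background gauge field in which no ordered configuration is free of defects.

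The main result is the following alternative.

{\em If the breaking is obstructed in dimension $n$, every causal $n$-cell has}
\be
p\ge p_n\equiv\frac1{e\,(n+1)(4n+2)^n}\,,
\label{main}
\ee
{\em whatever the groups, the sources and the dynamics. If it is not, then for every $R>0$ there is a causal field on $\bR^n$ with horizon $R$ that lies in $M$ everywhere, in every realization. On $\bR^d$ with $d>n$ there is then one that lies in $M$ outside an arbitrarily thin neighbourhood of a set of codimension $n+1$.}

No background gauge field is present in the system itself. The bundle is only a tool in the proof.

Related obstructions appear in equilibrium, where mixed anomalies constrain the phases that can be reached by disordering a medium without proliferating its defects \cite{Pac23,PZBW23}. There is also an algebraic relative of (\ref{main}), the result of Austin and Moore that sufficiently small measurable cocycles of a compact group, with discrete coefficients, are coboundaries \cite{AusM13}. I shall not need these results.

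\subsection{The lower bound}

The idea is that a cell which seldom traps a defect could be used to tile the forbidden background. We shall need the Lov\'asz local lemma \cite{AloS}. Suppose that each of a finite set of events has probability at most $q$, and is jointly independent of all but at most $D-1$ of the others. If $eqD\le1$, then with positive probability none of them occurs.

Suppose that $p<p_n$, and choose $\eta>0$ with $p+2\eta\le p_n$. Let $P\to K$ be any principal $G$-bundle with $K$ finite and $\dim K\le n$. We must construct an equivariant map $P\to M$.

{\em Smoothing the cell.} The boundary maps that do not trap a defect form an open set $\cO$ in the supremum norm. So there are $\Lambda$ and $\rho>0$ such that, with probability at least $1-p-\eta$, we have $\|\Phi\|\le\Lambda$ and the ball of radius $2\rho$ about $\Phi$ lies in $\cO$. Truncate the values of $\Phi$ radially at $\Lambda$. This preserves (\ref{sym}), the face condition and the property just stated, so we may assume $\Phi$ bounded.

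For $g=(g_0,\dots,g_n)\in G^{n+1}$, write $g\omega=(g_0\omega_0,\dots,g_n\omega_n)$. Let $\chi$ be a continuous probability density on $G$, supported near the identity, and put
\be
\Psi[\omega](g)=\int_{G^{n+1}}\Phi[gh\omega]\prod_i\chi(h_i)\,dh_i .
\ee
This is again a map $\partial\Delta^n\to V$, with four properties.
\begin{enumerate}
\item[(i)] $\Psi[\omega](ag_0,\dots,ag_n)=a\Psi[\omega](g)$ for $a\in G$.
\item[(ii)] On the face opposite vertex $i$ it depends on neither $g_i$ nor $\omega_i$.
\item[(iii)] It is uniformly continuous in $g$, with a modulus independent of $\omega$.
\item[(iv)] If the support of $\chi$ is small enough, then for every $g$
\be
\Prob\big(\|\Psi[\omega](g)-\Phi[g\omega]\|\ge\rho\big)\le\eta .
\ee
\end{enumerate}
The first two are immediate. For the third, change variables so that $g$ appears only in the factors $\chi(g_i^{-1}h_i)$. For the fourth, invariance of the sources gives
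\be
\av{\|\Phi[h\omega]-\Phi[\omega]\|}=\Big\langle\int_{G^{n+1}}\|\Phi[hg'\omega]-\Phi[g'\omega]\|\,dg'\Big\rangle .
\ee
This tends to zero as $h\to1$, by continuity of translation in $L^1$ and bounded convergence. Now $gh\omega=(ghg^{-1})g\omega$, and $ghg^{-1}\to1$ uniformly in $g$, so (iv) follows from Markov's inequality. We fix such a $\chi$.

{\em A fine mesh.} Embed $K$ in $\bR^{2n+1}$. It has a compact neighbourhood $X$ that retracts onto it, and we extend $P$ over $X$ by pulling back. Cover $X$ by finitely many open sets carrying sections $s_\alpha$ of $P$, with uniformly continuous transition functions.

Take a cubic grid of small spacing $\delta$. Let $Q\subset X$ be the union of the closed cubes that meet $K$, and let $\Sigma$ be the barycentric subdivision of the $n$-skeleton of $Q$. Each vertex of $\Sigma$ is the centre of a cubical face, and we label it by the dimension of that face. Every $n$-simplex then has one vertex with each label $0,\dots,n$, and so is identified with $\Delta^n$.

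An $n$-simplex containing a given vertex is specified by $n$ successive choices of a face one dimension higher or lower. Each choice can be made in at most $4n+2$ ways. Thus an $n$-simplex shares vertices with at most $D-1$ others, where
\be
D=(n+1)(4n+2)^n
\ee
does not depend on $\delta$. For small $\delta$ we can choose, for each vertex $v$, a section $s_v$ from our finite list that is defined on all the simplices containing $v$.

{\em Tiling.} Place at each vertex $v$ of label $i$ an independent copy $\omega_v$ of $\omega_i$. For $y\in P$ lying over a point $x$ of a simplex containing $v$, define $g_v(y)\in G$ by $y=g_v(y)s_v(x)$. If $x$ is on the boundary of the $n$-simplex $S=(v_0,\dots,v_n)$, set
\be
F(y)=\Psi[\omega_{v_0},\dots,\omega_{v_n}]\big(g_{v_0}(y),\dots,g_{v_n}(y)\big)(x).
\ee
By (ii), this does not depend on which $S$ containing $x$ is used. By (i) and (iii), it is a continuous equivariant map to $V$ from the part of $P$ over the $(n-1)$-skeleton of $\Sigma$.

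Call $S$ {\em bad} if the map $x\mapsto F(s_{v_0}(x))$ on $\partial S$ is not in $\cO$. The functions $g_{v_i}(s_{v_0}(x))$ are transition functions, so they are nearly constant on $S$. By (iii), for small enough $\delta$ our map is within $\rho$ of $\Psi[\omega_S](g_S)$. Here $\omega_S$ denotes the sources at the vertices of $S$, and $g_S\in G^{n+1}$ is not random. Since $g_S\omega_S$ has the same distribution as $\omega$, property (iv) shows that $S$ is bad with probability at most $p+2\eta\le1/eD$.

This event depends only on $\omega_S$. By the local lemma there is a choice of the sources for which no simplex is bad. For that choice $r\circ F$ is defined and extends over every $n$-simplex, giving an equivariant map $P|_\Sigma\to M$.

Finally, by cellular approximation the inclusion $K\to Q$ is homotopic to a map $j:K\to\Sigma$. Homotopic maps induce isomorphic bundles, so $j^*(P|_\Sigma)$ is isomorphic to the original bundle over $K$. That bundle therefore has an equivariant map to $M$. So $p<p_n$ implies that there is no obstruction, which proves (\ref{main}).

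\subsection{Fields without defects}

Now suppose that there is no obstruction in dimension $n$. Embed $G$ in some $O(k)$. It then acts freely on the manifold $E$ of orthonormal $k$-frames in $\bR^{k+n+1}$, which is $n$-connected. Triangulate $E/G$, and let $P$ be the part of $E$ over the $n$-skeleton. Since $\pi_j(E,P)=0$ for $j\le n$, the space $P$ is $(n-1)$-connected. By hypothesis there is an equivariant map $F:P\to M$.

For $1\le j\le n$, every map $f:\partial\Delta^j\to P$ extends over $\Delta^j$. We need an extension ${\rm Ext}(f)$ that depends measurably on $f$. Being compact, finite-dimensional and locally contractible, $P$ is a retract of an $\epsilon$-neighbourhood of itself in some Euclidean space. Take a countable dense set of boundary maps, and fix an extension of each. Given $f$, choose the first member of the set within $\epsilon$ of it. Use its extension on the inner part of the simplex, and on the remaining collar interpolate linearly to $f$ and retract onto $P$.

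Triangulate $\bR^d$ periodically, with simplices of diameter less than $R$, and order the vertices lexicographically. As sources take independent Haar-distributed elements $g_v\in G$ at the vertices, on which $G$ acts by left multiplication. Fix $y_0\in P$ and put $y(v)=g_vy_0$. Proceeding by induction on $j\le n$, define $y$ on a $j$-simplex $S$ with first vertex $v$ by
\be
y|_S=g_v\,{\rm Ext}\big(g_v^{-1}\,y|_{\partial S}\big).
\ee
Then $\phi=F\circ y$ is continuous, lies in $M$ and obeys (\ref{sym}). On each simplex it depends only on the sources at the vertices. If $d=n$ we have finished.

If $d>n$, the complement of the dual $(d-n-1)$-skeleton retracts onto the $n$-skeleton, with each point staying in its own simplex. Extend $\phi$ by this retraction, and multiply it by a cut-off function that vanishes near the dual skeleton. This completes the proof.

\subsection{Connected groups}

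In physical dimensions the criterion is easy to apply. Let $G$ be connected, let $H_0$ be the identity component of $H$, and let
\be
i:\pi_1(H_0)\to\pi_1(G)
\ee
be the homomorphism induced by inclusion. {\em The breaking is obstructed in dimension two if and only if $i$ is not onto. It is obstructed in dimension three if and only if $i$ has no right inverse, that is, no homomorphism $s$ with $i\circ s$ the identity.}

The second homotopy group of a Lie group vanishes. It follows that for a connected Lie group $J$ and $\dim K\le3$, principal $J$-bundles over $K$ are classified by $H^2(K;\pi_1(J))$, naturally in $J$. A $G$-bundle therefore reduces to $H_0$ precisely when its class lies in the image of
\be
H^2(K;\pi_1(H_0))\to H^2(K;\pi_1(G)).
\label{coh}
\ee
This map is onto if $i$ has a right inverse. It is also onto if $i$ is onto and $\dim K\le2$, since every 2-cochain is then a cocycle.

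Conversely, over a simply connected $K$ any reduction to $H$ gives a reduction to $H_0$. If $i$ is not onto, $K=S^2$ therefore provides an obstruction. In dimension three, take a simply connected $K$ with $H_2(K)=\pi_1(G)$, made by attaching 3-cells to a wedge of 2-spheres. Then $H^2(K;A)={\rm Hom}(\pi_1(G),A)$ for every Abelian group $A$. The bundle whose class is the identity lies in the image of (\ref{coh}) only if $i$ has a right inverse.

By the exact sequence $\pi_1(H_0)\to\pi_1(G)\to\pi_1(M)$, the map $i$ fails to be onto exactly when the hypothesis of Section~\ref{strings} holds. So for strings there is a gap: {\em for connected $G$, either every causal triangle traps a string with probability at least $1/4$, or there is a causal field with no strings at all.}

\subsection{Nematics, helium-3 and grand unification}

For a nematic, with $G=SO(3)$ acting on the director and $M=RP^2$, the map $i$ is $\bZ\to\bZ_2$. It is onto, so disclinations are not forced, although $\pi_1(M)=\bZ_2$. A rule that avoids them is to give each domain an arrow, interpolate on $S^2$, and then forget the arrow. (The equilibrium counterpart is the isotropic phase without free disclinations of Lammert, Rokhsar and Toner \cite{Lam93}.) However, $i$ has no right inverse. A three-dimensional nematic must therefore contain defects of some kind, though they may all be hedgehogs. For a biaxial nematic $H$ is finite, and (\ref{quarter}) holds.

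For $^3$He without the spin--orbit coupling, $G=SO(3)\times SO(3)\times U(1)$. In the $B$ phase $H$ is connected, so $\pi_1(G)$ maps onto $\pi_1(M)=\bZ_2\times\bZ$. Mass vortices and spin vortices then obey (\ref{quarter}) separately. In the $A$ phase $H$ has two components, and the image consists of the even classes in $\pi_1(M)=\bZ_4$. Vortices are again forced, but those of odd class can be avoided by constructing the field in the double cover $G/H_0$.

For an isovector order parameter, $M=S^2$, monopoles are forced if $G=SO(3)$. They are not forced if the sources may transform as doublets, so that $G=SU(2)$. Likewise, in $SU(5)$ broken to the standard-model group by adjoint fields alone, $G=SU(5)/\bZ_5$. The map $i$ is then $\bZ\to\bZ_5$, and monopoles are forced. But {\em if $G$ is simply connected, causality forces neither strings nor monopoles, whatever $H$ may be}. This is the general form of the dependence on representation content found by Kibble and Weinberg \cite{KibW91}.

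\section{Defect densities}

\subsection{Fields with a finite horizon}

Suppose that the core of a causal field consists of points or rectifiable curves, and let densities be averaged over the ensemble and over a large volume. Place a regular simplex with inradius just above $R$ at a random position and in a random orientation. The trapping probability is at most the mean number of points in which the simplex meets the core.

A triangle of inradius $R$ has area $3\sqrt3R^2$, and in three dimensions the mean number of crossings per unit area is $L/2$. So whenever strings are forced and $G$ is connected, the number of vortices per unit area in two dimensions and the string density in three satisfy
\be
n_{\rm v}\ge\frac1{12\sqrt3\,R^2},\qquad L\ge\frac1{6\sqrt3\,R^2}\,.
\label{dens}
\ee
A tetrahedron of inradius $R$ has volume $8\sqrt3R^3$. By (\ref{BU}) the density of $O(3)$ monopoles is therefore at least $1/(64\sqrt3R^3)$. In general, (\ref{main}) gives a bound proportional to $R^{-n}$.

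The first constant in (\ref{dens}) is within a factor $2\sqrt3$ of the best possible. Indeed, square domains of side $a$, joined by the $U(1)$ geodesic rule across thin walls, have $R$ arbitrarily close to $a/\sqrt2$. They trap $1-b_4=1/3$ of a vortex per corner, so $n_{\rm v}$ approaches $1/(6R^2)$.

If the field after a quench is causal with $R$ a fixed multiple of Zurek's length, (\ref{dens}) gives his scaling law as a lower bound. That is an assumption about the dynamics, and a diffusive system has no strict horizon. I turn next to a standard model in which the assumption can be avoided.

\subsection{A second-order quench}

Consider the time-dependent Ginzburg--Landau equation for a complex field on a periodic cubic lattice, of unit spacing and dimension $d\ge2$:
\be
d\phi_x=\Big[(\nabla^2\phi)_x+\frac t{\tq}\phi_x-|\phi_x|^2\phi_x\Big]dt+\sigma\,dB_x,\qquad\phi(-\tq)=0.
\label{tdgl}
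\ee
Here $\nabla^2$ is the lattice Laplacian, and the real and imaginary parts of the $B_x$ are independent standard Brownian motions. Interpolate $\phi$ linearly along the bonds, and let $\rho(t)$ be the probability that a given plaquette traps a vortex. Models of this kind have been studied by simulation \cite{LagZ97,YatZ98} and by linearizing the early growth \cite{MorL99,Che15}. The following bound treats the nonlinearity exactly.

{\em Fix $A\ge0$. For all sufficiently large $\tq$, all $\tq^{-A}\le\sigma\le1$, all $0\le t\le\tq$, and any lattice of side at least $\tq^2$,}
\be
\rho(t)\ge\frac1{32(4A+19)^2}\,\frac{\tq}{T^3},\qquad T=\max\big(t,\sqrt{\tq\ln\tq}\,\big).
\label{KZ}
\ee
In particular, for $t$ up to any fixed multiple of $\sqrt{\tq\ln\tq}$,
\be
\rho(t)\ge{\rm const}\times\tq^{-1/2}(\ln\tq)^{-3/2}.
\ee
The exponent $1/2$ is Zurek's mean-field value. This range of times includes $t\approx\sqrt{2\tq\ln(1/\sigma)}$, at which weak noise has been amplified enough, on the usual linear estimate, for the field to saturate.

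{\em Moments.} By translation invariance, $v=\av{|\phi_x|^4}$ is independent of $x$. Apply It\^o's formula. By convexity of $|\phi|^4$, the Laplacian contributes at most $\av{\nabla^2|\phi|^4}=0$. Hence, for $t\le\tq$,
\be
\dot v\le4v-4\av{|\phi_x|^6}+8\av{|\phi_x|^2}\le4v-4v^{3/2}+8v^{1/2}.
\ee
The right side is negative for $v>4$. So $v\le4$ and $\av{|\phi_x|^2}\le2$ throughout.

{\em An effective horizon.} Put
\be
\ell=\big\lceil(4A+18)\,T^{3/2}\tq^{-1/2}\big\rceil,\qquad\kappa=\sqrt{T/\tq}\le1 .
\ee
Note that $\ell=O(\tq)$. For each site $x$, let $\phi^x$ solve (\ref{tdgl}), with the same noise, in the box $|y-x|_\infty<\ell$, with zero values on its boundary. Define $\psi_x=\phi^x_x(t)$. The field $\psi$ obeys (\ref{sym}), and $\psi_x$ depends only on the sources $B_y$ inside the box.

The noise cancels in the difference $\phi-\phi^x$. The cubic term can only reduce this difference, because it is the gradient of a convex function. So $w_y(s)=\av{|\phi_y(s)-\phi^x_y(s)|^2}$ satisfies
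\be
\dot w_y\le(\nabla^2w)_y+\frac{2s}{\tq}\,w_y
\ee
inside the box. It vanishes initially, and is at most 2 on the boundary. Since $\cosh\kappa-1\le\kappa^2$, the function
\be
\bar w_y(s)=4\exp\Big[\frac{(s+T)_+^2}{\tq}-\kappa\ell\Big]\sum_{j=1}^d\cosh\kappa(y_j-x_j)
\ee
satisfies the opposite inequality, and it is at least 2 on the boundary. (Here $u_+=\max(u,0)$.) The comparison principle gives $w\le\bar w$. Using $t\le T$ and $\kappa\ell\ge(4A+18)T^2/\tq$, we obtain
\be
\av{|\phi_x(t)-\psi_x|^2}\le4d\,e^{-(4A+14)T^2/\tq}\le4d\,\tq^{-4A-14}.
\ee
Set $h=\tq^{-2A-8}$ and $\eta=h\tq^2$. By Markov's inequality,
\be
\Prob\big(|\phi_x(t)-\psi_x|\ge\eta\big)\le4d\,\tq^{-2}.
\label{e1}
\ee

{\em Avoiding zero.} We must check that so small an error does not change a winding number. Let
\be
\zeta_x=\phi_x(t-h)+\sigma\,[B_x(t)-B_x(t-h)].
\ee
The moment bound shows that the drift in (\ref{tdgl}) has bounded mean modulus. Hence $\av{|\phi_x(t)-\zeta_x|}=O(h)$, and
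\be
\Prob\big(|\phi_x(t)-\zeta_x|\ge\eta\big)=O(\tq^{-2}).
\label{e2}
\ee

Given the history up to $t-h$, the $\zeta_x$ are independent Gaussians, with standard deviation $\sigma\sqrt h$ in each direction. Suppose the segment from $\zeta_x$ to $\zeta_y$ comes within $2\eta$ of the origin, with $|\zeta_x|\ge|\zeta_y|$. Then
\be
|{\rm Im}(\zeta_x^*\zeta_y)|\le2\eta|\zeta_x-\zeta_y|\le4\eta|\zeta_x| ,
\ee
so $\zeta_y$ lies within $4\eta$ of the line through 0 and $\zeta_x$. Given $\zeta_x$, this has probability at most $4\eta/(\sigma\sqrt h)$. Allowing for either ordering,
\be
\Prob(\mbox{the segment comes within $2\eta$ of 0})\le\frac{8\eta}{\sigma\sqrt h}\le8\,\tq^{-2}.
\label{e3}
\ee
(The same estimates with $h\to0$ and $\eta=h^{3/4}$ show that $\phi$ almost surely has no zero on a bond. Trapping therefore means a non-zero winding number.)

{\em Counting vortices.} Take a lattice square of side $2\ell$, parallel to the given plaquette. No source influences $\psi$ on two opposite sides. If we regard two adjacent sides as a single edge, the square becomes a triangle in which every source fails to influence some edge. So $\psi$ defines a causal 2-cell, and by (\ref{quarter}) it traps a defect with probability at least $1/4$.

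The perimeter has $8\ell$ sites and bonds. With probability $1-O(\ell\,\tq^{-2})$, none of the events in (\ref{e1}), (\ref{e2}) and (\ref{e3}) occurs on it. In that case $|\phi-\psi|<\eta<|\phi|$ all round the square, so $\psi$ does not vanish there and has the same winding number as $\phi$. For large $\tq$, therefore, $\phi$ winds with probability at least $1/8$. When it does, at least one of the $4\ell^2$ enclosed plaquettes traps a vortex. Thus $4\ell^2\rho\ge1/8$, which gives (\ref{KZ}).

\subsection{Experiments in superconductors}

The results apply to a gauge theory provided that the order parameter is a causal field in some non-singular gauge, with $G$ the group of global transformations. With that proviso, (\ref{ring}) bears on two experiments discussed in \cite{Kib02}.

For a loop of 214 independent segments joined by Josephson junctions, the r.m.s.\ winding number must be at least $\sqrt{214/12}\approx4.2$, whatever happens in the individual junctions. The measured value was $7.4\pm0.7$ \cite{Car00}. Any departure from the geodesic rule that changes the variance must increase it, as observed.

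For the thin film \cite{CarP99}, a perimeter of 20 mm and $R\approx10^{-7}$ m give $N\approx10^5$. The r.m.s.\ winding number would then be at least 90, whereas the experiment found a net flux of fewer than 10 quanta. No change in the interpolation rule can account for this. The flux, by the time it was measured, cannot have been the winding number of a symmetric causal field with so short a horizon.

\subsection{Discussion}

The homotopy groups of $M$ determine which defects are stable. Which of them are unavoidable is decided by a different condition, involving the group that acts on the microscopic degrees of freedom. When that condition holds, about one defect per horizon is a rigorous minimum, and in the standard examples the geodesic rule gives the least possible trapping probability.

The results have limits. They concern classical fields generated from independent sources, and do not cover entangled quantum states or long-range initial correlations. The defect-free fields are periodic in distribution, and they show only that causality and symmetry permit the absence of defects. A given Hamiltonian may well produce many, as nematics do. The constant in (\ref{main}) is presumably far from optimal, and I do not know the best value for monopoles without reflection symmetry. Finally, (\ref{KZ}) is a lower bound with a logarithmic loss. A matching upper bound in the nonlinear regime, and bounds with non-mean-field exponents, remain to be found.

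\end{document}
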